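\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cg}{\mathcal G}
\newcommand{\cn}{\mathcal N}
\newcommand{\cw}{\mathcal W}
\newcommand{\cx}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\wh}{\widehat}
\newcommand{\bt}{B^{s,\tau}_{p,q}(\rn)}
\newcommand{\ft}{F^{s,\tau}_{p,q}(\rn)}
\newcommand{\bs}{B^{s}_{p,q}(\rn)}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

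\begin{document}

\title[Characteristic Functions and Haar Partial Sums]{Characteristic Functions and Haar Partial Sums in Besov-type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameters for which integration over the unit cube is a continuous functional on the Besov-type space $\bt$. This settles the case left open by Yuan, Sickel and Yang. The proof rests on a general principle: if $p<1$ and $\tau>0$, then $\bt$ and an explicit Besov-type space with exponents $1$ and $q/p$ dominate the same seminorms on test functions. We also determine all parameters for which the characteristic function of the cube is a pointwise multiplier. Both classifications are proved for a class of sets containing bounded Lipschitz domains and the snowflake. Finally, for all $s,\tau,p,q$ and $n$, we decide whether the Haar partial sum operators are bounded and find the exact order of their norms.
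\end{abstract}

\subjclass[2020]{Primary 42C15; Secondary 46E35}
\keywords{Besov-type space, characteristic function, Haar system, pointwise multiplier, Banach envelope}
\maketitle

\section{Introduction}

The Besov-type spaces $\bt$ measure the smoothness of a distribution on each dyadic cube and compare the result with a power of the volume of that cube. The scale contains the Besov spaces as well as bmo. Accounts of the theory can be found in \cite{ysy,t14,HT}.

For $j\in\zz$, let $\cq_j$ be the family of the cubes $Q_{j,k}:=2^{-j}(k+[0,1)^n)$, $k\in\zz^n$. A cube $Q\in\cq_j$ has \emph{level} $j_Q:=j$ and side length $\ell(Q)=2^{-j}$. Put $\cq:=\bigcup_{j\in\zz}\cq_j$ and $\cq^*:=\bigcup_{j\ge0}\cq_j$. Fix $\varphi_0\in\mathcal S(\rn)$ whose Fourier transform equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$, and set $\varphi_j:=2^{jn}\varphi_0(2^j\cdot)-2^{(j-1)n}\varphi_0(2^{j-1}\cdot)$ for $j\ge1$.

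\begin{definition}
Let $s\in\rr$, $\tau\in[0,\infty)$ and $p,q\in(0,\infty]$. The space $\bt$ consists of the tempered distributions $f$ for which
\[
\|f\|_{\bt}:=\sup_{P\in\cq}|P|^{-\tau}\Big\|\big\{2^{js}\|\varphi_j*f\|_{L^p(P)}\big\}_{j\ge\max\{j_P,0\}}\Big\|_{\ell^q}
\]
is finite. If $p<\infty$, taking first the $\ell^q$ and then the $L^p(P)$ quasi-norm gives the Triebel--Lizorkin-type space $\ft$.
\end{definition}

Our conditions will be expressed by means of the numbers
\[
\gamma:=s+n\tau-\frac np,\qquad
\sigma_{p,\delta}:=\max\Big\{\delta\Big(\frac1p-1\Big),\,n\Big(\frac1p-1\Big)\Big\},\qquad
\sigma_p:=\sigma_{p,0},
\]
where $\delta\in[0,1]$.

\begin{remark}
One has $B^{s,0}_{p,q}(\rn)=\bs$ and $B^{s,1/p}_{p,p}(\rn)=F^s_{\infty,p}(\rn)$. Moreover, $\bt\hookrightarrow B^\gamma_{\infty,\infty}(\rn)$, with equality if $\tau>1/p$, or if $\tau=1/p$ and $q=\infty$; see \cite[Section 2]{HT}.
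\end{remark}

For $\tau=0$ the Haar system is well understood. By results of Triebel \cite{t78,t10}, it is an unconditional basis of $\bs$ if $p,q<\infty$ and $\sigma_{p,1}<s<\min\{1,1/p\}$. The borderline cases were treated by Oswald \cite{Os} and by Garrig\'os, Seeger and Ullrich \cite{GSU}. The latter authors found all Besov spaces on which the Haar partial sums are uniformly bounded. For $\tau>0$, Triebel \cite[Theorem 3.41]{t14} characterized $\bt$ by Haar coefficients in the range
\begin{equation}\label{triebel}
\sigma_{p,1}<s<\min\Big\{1,\ \frac1p,\ \frac np-n\tau\Big\}.
\end{equation}
Recently Sickel, Yang, Yuan and Zhao \cite{syyz} determined the optimal indices for such a characterization when $n=1$, confirming the optimality of Triebel's condition. They deduced that, for these indices, characteristic functions of intervals are pointwise multipliers.

Our starting point is the article \cite{ysy20} of Yuan, Sickel and Yang; see also \cite[Section 5.5]{HT} and \cite{ysy24}. They single out two requirements for Haar expansions in $\bt$: the coefficient functionals must be continuous, and the partial sums must be uniformly bounded. They decide the first one except when
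\begin{equation}\label{gap}
0<p<q\le1,\qquad 0<\tau\le\frac{n-1}{np},\qquad s=(1-p\tau)\sigma_p.
\end{equation}
Concerning the second one, they find when the Haar functions belong to $\bt$.

In this article we answer the following three questions for all parameters and in every dimension.
\begin{itemize}
\item When is integration over the unit cube a continuous functional on $\bt$? In the case \eqref{gap} it is not.
\item When is the characteristic function of the cube a pointwise multiplier of $\bt$?
\item When are the Haar partial sum operators bounded on $\bt$, and how large are their norms?
\end{itemize}
In the first two questions the cube may be replaced by a Lipschitz domain or by a suitable set with fractal boundary. The case \eqref{gap} is settled by a theorem which reduces $p<1$ to $p=1$ for arbitrary functionals.

The results are stated and discussed in Section \ref{main}. Section \ref{tools} contains the tools. The reduction to $p=1$ is proved in Section \ref{sred}, characteristic functions are treated in Section \ref{schar}, and partial sums in Section \ref{ssum}.

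We close with some notation. We write $\nn_0:=\nn\cup\{0\}$, $a_+:=\max\{a,0\}$ and $\langle f,g\rangle:=\int fg$, and use the same bracket for distributions. The symbol $\one_E$ denotes the characteristic function of $E$, and $AQ$ is the cube concentric with $Q$ of side length $A\ell(Q)$. The constants in $\ls$, $\gs$ and $\asymp$ may depend on $n,s,\tau,p,q$, on the set under consideration and on fixed auxiliary functions. Unless restricted, $s\in\rr$, $\tau\in[0,\infty)$ and $p,q\in(0,\infty]$ are arbitrary.

\section{Main results}\label{main}

Let $\cx:=\one_{[0,1)^n}$, and let $h_1,\dots,h_{2^n-1}$ be the other $n$-fold tensor products of the functions $\one_{[0,1)}$ and $\one_{[0,1/2)}-\one_{[1/2,1)}$. The Haar system $H$ consists of the functions $\cx_m:=\cx(\cdot-m)$ and $h_{i,j,m}:=2^{jn/2}h_i(2^j\cdot-m)$, where $j\in\nn_0$ and $m\in\zz^n$. Its partial sums are
\[
S_Nf:=\sum_{m\in\zz^n}\langle f,\cx_m\rangle\cx_m+\sum_{i=1}^{2^n-1}\sum_{j=0}^N\sum_{m\in\zz^n}\langle f,h_{i,j,m}\rangle h_{i,j,m},\qquad N\in\nn_0.
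\]
Thus $S_N=E_{N+1}$, where $E_Nf$ equals the mean value $\av_Rf$ on each $R\in\cq_N$. By \cite[Theorem 2.1]{ysy20}, $\cx\in\bt$ if and only if
\begin{equation}\label{member}
\gamma\le0\qquad\text{and}\qquad\Big[\,s<\frac1p,\ \text{ or }\ s=\frac1p\text{ and }q=\infty\,\Big].
\end{equation}

The maps $f\mapsto\langle f,\one_\Omega\rangle$, $f\mapsto\one_\Omega f$ and $S_N$ are defined on $L^1(\rn)$. Following \cite{ysy20}, we call such a map \emph{bounded on $\bt$} if its restriction to $\bt\cap L^1(\rn)$ extends to a continuous linear functional, respectively operator, on $\bt$. By $\|S_N\|$ we mean the infimum of the norms of these extensions. In our positive results the extension is obtained by applying the map term by term to a smooth wavelet expansion. All negative results and lower bounds use only functions $f\in C_c^\infty(\rn)$.

We begin with the general principle.

\begin{theorem}\label{reduce}
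Let $p\in(0,1)$, $\tau\in(0,\infty)$ and $s_1:=s-(1-p\tau)\sigma_p$. Then $\bt\hookrightarrow B^{s_1,p\tau}_{1,q/p}(\rn)$. Conversely, there is a constant $C$ such that every seminorm $\varrho$ on $C_c^\infty(\rn)$ with $\varrho\le\|\cdot\|_{\bt}$ satisfies
\[
\varrho(f)\le C\,\|f\|_{B^{s_1,p\tau}_{1,q/p}(\rn)},\qquad f\in C_c^\infty(\rn).
\]
In particular, the same linear functionals on $C_c^\infty(\rn)$ are continuous for the two quasi-norms.
\end{theorem}

\begin{remark}
The embedding is the elementary half; embeddings of this kind are studied in \cite{yhsy}. If $q\ge p$, the theorem says that the Banach envelope of the closure of $C_c^\infty(\rn)$ in $\bt$ is the closure of $C_c^\infty(\rn)$ in $B^{s_1,p\tau}_{1,q/p}(\rn)$. The index $q/p$ is peculiar to $\tau>0$. For $\tau=0$ and $p,q\le1$, the envelope is $B^{s-\sigma_p}_{1,1}(\rn)$; see Mendez and Mitrea \cite{MM}.
\end{remark}

\begin{definition}
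Let $d\in[n-1,n)$. A measurable set $\Omega\subset\rn$ with nonempty boundary $\Gamma$ is called \emph{$d$-regular} if there are a constant $C$ and a Borel measure $\mu$ carried by $\Gamma$ such that, for every $x\in\Gamma$,
\begin{enumerate}
\item[(R1)] $\mu(B(x,r))\le Cr^d$ for $r>0$, and $\mu(B(x,r))\ge r^d/C$ for $r\in(0,1]$;
\item[(R2)] for $r\in(0,1]$, each of the sets $B(x,r)\cap\Omega$ and $B(x,r)\setminus\Omega$ contains a ball of radius $r/C$.
\end{enumerate}
\end{definition}

Cubes, bounded Lipschitz domains and half-spaces are $(n-1)$-regular. The von Koch snowflake domain is $d$-regular with $d=\log4/\log3$.

\begin{theorem}\label{functional}
Let $\Omega$ be bounded and $d$-regular, let $\delta:=n-d$, and put
\[
(s_0,q_0):=\begin{cases}
\big(\delta(\frac1p-1),\,1\big)&\text{if }p\ge1,\\
\big(\sigma_p,\,1\big)&\text{if }p<1\text{ and }\tau=0,\\
\big((1-p\tau)\sigma_p,\,p\big)&\text{if }p<1\text{ and }\tau>0.
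\end{cases}
\]
Then $f\mapsto\langle f,\one_\Omega\rangle$ is bounded on $\bt$ if and only if one of the following holds:
\begin{enumerate}
\item[\rm(i)] $n\tau>d/p$ and $\gamma>-\delta$;
\item[\rm(ii)] $n\tau\le d/p$ and $s>s_0$;
\item[\rm(iii)] $n\tau\le d/p$, $s=s_0$ and $q\le q_0$.
\end{enumerate}
For each $h\in H$, the same conditions with $d=n-1$ are necessary and sufficient for the boundedness of $f\mapsto\langle f,h\rangle$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] For the unit cube, Theorem \ref{functional} contains \cite[Theorems 2.3 and 2.5]{ysy20} and gives a negative answer in the remaining case \eqref{gap}.
\item[(ii)] Let $p<1$, $0<\tau<1/p$ and $s=(1-p\tau)\sigma_p$. Haroske, Moura and Skrzypczak \cite[Theorem 3.8]{HMS} proved that $\bt\subset L^1_{\rm loc}(\rn)$ if $q\le p$. This condition is also necessary. Indeed, by the closed graph theorem, the inclusion makes integration over any bounded measurable set continuous. So it suffices to apply Theorem \ref{functional} to a bounded $d$-regular set with $d\ge np\tau$. To obtain one, divide $[0,1]^n$ into $M^n$ equal cubes, with $M$ large and odd, remove the open central cube, and iterate. The union of the cubes removed at even steps is $d$-regular with $d=\log(M^n-1)/\log M$.
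\end{enumerate}
\end{remark}

If $\cx$ is a pointwise multiplier of $\bt$, then it belongs to this space and defines a functional on it. We next determine when this stronger property holds.

\begin{theorem}\label{mult}
Let $\Omega$ be $d$-regular, not necessarily bounded, and let $\delta:=n-d$.
\begin{enumerate}
\item[\rm(i)] Suppose that $n\tau<d/p$, or that $n\tau=d/p$ and $q<\infty$. Then $f\mapsto\one_\Omega f$ is bounded on $\bt$ if and only if $\sigma_{p,\delta}<s<\delta/p$.
\item[\rm(ii)] Suppose that $n\tau>d/p$, or that $n\tau=d/p$ and $q=\infty$. Then $f\mapsto\one_\Omega f$ is bounded on $\bt$ if and only if $-\delta<\gamma<0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\tau=0$ and the half-space this is classical. We refer to \cite[4.6.3]{RS} and \cite[Section 13]{FJ}, where rougher sets are considered as well. If $n=1$ and $\tau>0$, the exact range for an interval is $\frac1p-\tau-1<s<\frac1p-\tau$. For $0<\tau<1/p$ it is strictly larger than the range \eqref{triebel} of the Haar characterization, from which the multiplier property is derived in \cite{syyz}. If $p<1$ and $d>0$, the lower bound for $s$ jumps at $n\tau=d/p$, from $n(\frac1p-1)$ to $\delta(\frac1p-1)$.
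\end{remark}

\begin{corollary}\label{corF}
Let $p<\infty$ and let $\Omega$ be $d$-regular. The map $f\mapsto\one_\Omega f$ is bounded on $\ft$ if and only if it is bounded on $B^{s,\tau}_{p,p}(\rn)$. If $\Omega$ is bounded, the same is true of $f\mapsto\langle f,\one_\Omega\rangle$.
\end{corollary}

Our last theorem concerns the second requirement of \cite{ysy20}.

\begin{theorem}\label{sums}
Let $N\in\nn_0$. The operator $S_N$ is bounded on $\bt$ if and only if \eqref{member} holds together with one of the following:
\begin{enumerate}
\item[\rm(a)] $\tau<1/p$, and either $s>\sigma_{p,1}$, or $s=\sigma_{p,1}$ and $q\le\min\{p,1\}$;
\item[\rm(b)] $\tau\ge1/p$ and $\gamma>-1$;
\item[\rm(c)] $p=\infty$, $\tau=0$, $s=-1$ and $q\le1$.
\end{enumerate}
In these cases, with constants independent of $N$,
\begin{equation}\label{order}
\|S_N\|\asymp\Lambda_N:=\begin{cases}
1&\text{in case {\rm(a)} with $s<1$, and in case {\rm(b)}},\\
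(N+1)^{(1/p-1/q)_+}&\text{in case {\rm(a)} with $s=1$},\\
2^{N(s-1)}&\text{in case {\rm(a)} with $s>1$},\\
(N+1)^{1/q}&\text{in case {\rm(c)}}.
\end{cases}
\end{equation}
Hence the $S_N$ are uniformly bounded exactly when \eqref{member} holds together with {\rm(b)}, with {\rm(a)} and $s<1$, or with {\rm(a)}, $s=1$ and $q\le p$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] For $\tau=0$, the range of uniform boundedness and the growth at $s=1$ are due to Garrig\'os, Seeger and Ullrich \cite{GSU}. Their work also covers the spaces $B^\gamma_{\infty,\infty}(\rn)$ and, in \cite{GSU2}, the spaces $F^s_{\infty,p}(\rn)$. In the range \eqref{triebel}, uniform boundedness follows from Triebel's characterization.
\item[(ii)] The necessary conditions found in \cite{ysy20} do not imply the boundedness of even one partial sum operator. For instance, let $1\le p<\infty$, $\frac{n-1}{np}<\tau<\frac1p$ and $\frac np-n\tau-1<s<\frac1p-1$. Then $\cx$ is a pointwise multiplier of $\bt$, but no $S_N$ is bounded.
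\end{enumerate}
\end{remark}

\section{Besov-type spaces and their sequence spaces}\label{tools}

From now on we abbreviate $X:=\bt$. This section recalls the wavelet description of $X$ and provides the estimates and test functions used later.

\subsection{Characterization by wavelets}

Let $\psi^e$, $e\in\{0,1\}^n$, be the real tensor product Daubechies generators, with scaling function $\psi^0$. They are compactly supported and of class $C^K$, and for $e\ne0$ their moments of order less than $K$ vanish. We take $K$ as large as the finitely many spaces in a given argument require. For $Q=Q_{j,k}\in\cq^*$ put $\psi^e_Q:=\psi^e(2^j\cdot-k)$, where $e=0$ is allowed only if $j=0$. Fix $A$ so large that $\psi_Q^e$ is supported in the cube $\wh Q:=AQ$. Write
\[
c(f)^e_Q:=|Q|^{-1}\langle f,\psi^e_Q\rangle,\qquad
\Pi_Nf:=\sum_{0\le j_Q\le N}\sum_ec(f)^e_Q\,\psi^e_Q,
\]
and let $\cw$ be the linear span of the functions $\psi^e_Q$.

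For a sequence $c=\{c_Q\}_{Q\in\cq^*}$, a cube $P\in\cq$ and $j\ge\max\{j_P,0\}$, define
\begin{gather*}
[c]_{j,P}:=|P|^{-\tau}2^{j(s-n/p)}\Big(\sum_{Q\in\cq_j,\,Q\subset P}|c_Q|^p\Big)^{1/p},\\
\|c\|:=\sup_{P\in\cq}\big\|\{[c]_{j,P}\}_j\big\|_{\ell^q},\qquad
\|c\|_*:=\sup_{Q\in\cq^*}\ell(Q)^{-\gamma}|c_Q|,
\end{gather*}
with the usual change if $p=\infty$. If the entries carry an index $e$, then $|c_Q|$ means $\max_e|c_Q^e|$. The choice $P=Q$ shows that $\|c\|_*\le\|c\|$. Also, $\|\cdot\|^{\min\{1,p,q\}}$ is subadditive, so series of operators with geometrically decreasing norms converge.

The following result is contained in \cite[Theorem 4.12]{lyysu}; see also \cite[Proposition 3.2]{ysy20} and \cite[Section 2.1]{ysy24}.

\begin{proposition}\label{wav}
For large $K$, the map $f\mapsto c(f)$ is an isomorphism of $X$ onto the space of sequences with $\|c\|<\infty$. Its inverse is $c\mapsto\sum c^e_Q\psi^e_Q$, with convergence in $\mathcal S'(\rn)$. The same holds for $\ft$ with the quasi-norm
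\[
\sup_{P\in\cq}|P|^{-\tau}\Big\|\Big(\sum_{Q\in\cq^*,\,Q\subset P}\big[\ell(Q)^{-s}|c_Q|\one_Q\big]^q\Big)^{1/q}\Big\|_{L^p(\rn)}.
\]
\end{proposition}

If $f\in C^K$ is supported in a fixed compact set, then $|c(f)_Q|\ls\ell(Q)^K\|f\|_{C^K}$. For $K>s+n\tau$ it follows that $\|f\|_X\ls\|f\|_{C^K}$ and that $\Pi_Nf\to f$ in $X$. Mollifying the wavelets, we see that $\cw$ and $C_c^\infty(\rn)$ have the same closure in $X$.

\begin{lemma}\label{extend}
\begin{enumerate}
\item[\rm(i)] Let $g\in L^\infty(\rn)$ have compact support. If $\sum|c^e_Q\langle\psi^e_Q,g\rangle|\ls\|c\|$ for all $c$, then $f\mapsto\langle f,g\rangle$ is bounded on $X$.
\item[\rm(ii)] Let $T$ be $E_N$ or multiplication by $\one_\Omega$. If the matrix with entries $|R|^{-1}|\langle T\psi^e_Q,\psi^{e'}_R\rangle|$ has norm $\Lambda<\infty$ with respect to $\|\cdot\|$, then $T$ is bounded on $X$, with an extension of norm $\ls\Lambda$.
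\end{enumerate}
\end{lemma}

\begin{proof}
Define the extension by applying the map term by term to the wavelet expansion, in (ii) for each output coefficient separately. The series converge absolutely, and the bounds follow from Proposition \ref{wav}. It remains to check agreement on $X\cap L^1(\rn)$. For $f\in L^1(\rn)$ one has $\Pi_Mf\to f$ in $L^1(\rn)$, and the sum defining $\Pi_Mf$ is locally finite. This gives (i). It also gives (ii), because $\langle Tf,\psi_R^{e'}\rangle=\langle f,T\psi_R^{e'}\rangle$, the function $T\psi_R^{e'}$ is bounded with compact support, and $\Pi_MTf\to Tf$ in $L^1(\rn)$.
\end{proof}

\subsection{Shifts between levels}

We need a version of the almost diagonal estimates of Frazier and Jawerth \cite{FJ} which takes the number of nonzero entries into account. Let $d\in[n-1,n]$. A \emph{relation of dimension $d$} is a set of pairs $(Q,R)$ of cubes in $\cq^*$, written $Q\prec R$, with the following properties for some constant $C$. First, $Q\prec R$ implies $\ell(Q)\le\ell(R)$ and $Q\subset CR$. Second,
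\[
\#\{Q\in\cq_j:\ Q\prec R,\ Q\subset P\}\le C2^{(j-j_P)d}\qquad\text{if }P\in\cq,\ j_R\le j_P\le j.
\]
The second property is automatic for $d=n$. For $m\in\nn_0$ put
\[
(U_mc)_R:=2^{-mn}\sum_{Q\prec R,\ j_Q=j_R+m}|c_Q|,\qquad
(D_mc)_Q:=\sum_{R\succ Q,\ j_R=j_Q-m}|c_R|.
\]
Note that $D_mc$ vanishes on the levels $j<m$. Let $[c]^+_{j,P}$ be the sum of $[c]_{j,P'}$ over the cubes $P'\in\cq_{j_P}$ that meet a sufficiently large fixed dilate of $P$. Then $\|\{[c]^+_{j,P}\}_j\|_{\ell^q}\ls\|c\|$.

\begin{lemma}\label{shift}
Let $\delta:=n-d$, $P\in\cq$, $j\ge\max\{j_P,0\}$ and $i:=j-j_P$. Then
\begin{align}
[U_mc]_{j,P}&\ls2^{m(\sigma_{p,\delta}-s)}[c]^+_{j+m,P},\label{U}\\
[D_mc]_{j,P}&\ls2^{m(s-\delta/p)}[c]^+_{j-m,P}&&\text{if }m\le\min\{i,j\},\label{D1}\\
[D_mc]_{j,P}&\ls2^{(m-i)\gamma+i(s-\delta/p)}\|c\|_*&&\text{if }i<m\le j.\label{D2}
\end{align}
Moreover,
\begin{gather}
\|U_mc\|_*\ls2^{-m(\gamma+\delta)}\|c\|_*,\qquad\|D_mc\|_*\ls2^{m\gamma}\|c\|_*,\label{star}\\
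\|U_mc\|\ls2^{m(\sigma_{p,\delta}-s)}\|c\|,\qquad
\|D_mc\|\ls(m+1)^{1/q}2^{m\max\{\gamma,\,s-\delta/p\}}\|c\|.\label{full}
\end{gather}
\end{lemma}

\begin{proof}
At level distance $m$, each $R$ is related to $O(2^{md})$ cubes $Q$, and each $Q$ is related to $O(1)$ cubes $R$. This gives \eqref{star}. It also shows, by H\"older's inequality for $p\ge1$ and by $\ell^p\subset\ell^1$ for $p<1$, that the norms of $U_m$ and $D_m$ on unweighted $\ell^p$ are $O(2^{-mn+md(1-1/p)_+})$ and $O(2^{md/p})$, respectively. Inserting the weights $2^{j(s-n/p)}$ yields \eqref{U} and \eqref{D1}.

If $i<m\le j$, only $O(1)$ cubes $R\in\cq_{j-m}$ are related to subcubes of $P$. Hence $D_mc$ has $O(2^{id})$ nonzero entries of level $j$ in $P$, each of size $\ls2^{-(j-m)\gamma}\|c\|_*$. Therefore $[D_mc]_{j,P}\ls2^{m\gamma+i(d/p-n\tau)}\|c\|_*$, which is \eqref{D2}. Taking $\ell^q$ quasi-norms in \eqref{U}--\eqref{D2} gives \eqref{full}.
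\end{proof}

\subsection{Test functions}

By a \emph{family of atoms} we mean functions $\theta_Q\in C_c^\infty(\rn)$, indexed by some of the cubes $Q\in\cq^*$, such that $\theta_Q$ is supported in $5Q$, its moments of order less than $K$ vanish, and $|\partial^\beta\theta_Q|\ls\ell(Q)^{-|\beta|}$ for $|\beta|\le K$.

\begin{lemma}\label{atoms}
If $K$ is large, then, for finitely supported $c$ and for $f\in X$,
\[
\Big\|\sum_Qc_Q\theta_Q\Big\|_X\ls\|c\|,\qquad
\big\|\{|Q|^{-1}\langle f,\theta_Q\rangle\}_Q\big\|\ls\|f\|_X.
\]
\end{lemma}

\begin{proof}
Taylor's formula gives $|\langle\theta_Q,\psi^e_R\rangle|\ls2^{-K|j_Q-j_R|}\min\{|Q|,|R|\}$, and the pairing vanishes unless $5Q$ meets $\wh R$. In wavelet coordinates both maps are thus dominated by a multiple of $\sum_m2^{-mK}(U_m+D_m)$, for a relation of dimension $n$. Now use \eqref{full} and Proposition \ref{wav}.
\end{proof}

Moments will be removed as follows. Let $\zeta\ge0$ be a fixed nonzero test function supported in the unit ball, and let $\zeta_B$ be its translate and dilate adapted to a ball $B$. For each $u\in C_c^\infty(\rn)$ there is a unique polynomial $\pi$ of degree less than $K$ such that the moments of $u-\pi\zeta_B$ of order less than $K$ vanish. Indeed, after rescaling $B$ to the unit ball, this is a linear system with a fixed positive definite matrix. We say that $u$ has been \emph{corrected on $B$}.

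\section{Proof of Theorem \ref{reduce}}\label{sred}

Let $p$, $\tau$ and $s_1$ be as in the theorem. Denote by $\|\cdot\|_{(1)}$ the sequence quasi-norm associated with $B^{s_1,p\tau}_{1,q/p}(\rn)$.

\begin{lemma}\label{round}
One has $\|c\|_{(1)}\le\|c\|$. There is a constant $C$ such that every finitely supported scalar sequence $c$ with $\|c\|_{(1)}\le1$ is a finite convex combination of finitely supported sequences $c'$ with $\|c'\|\le C$.
\end{lemma}

\begin{proof}
The two spaces have the same $\gamma$. Put $\alpha:=np\tau>0$, $b_Q:=\ell(Q)^{-\gamma}|c_Q|$ and
\[
\Phi(b):=\sup_{P\in\cq}\Big\|\Big\{2^{-(j-j_P)\alpha}\sum_{Q\in\cq_j,\,Q\subset P}b_Q\Big\}_{j\ge\max\{j_P,0\}}\Big\|_{\ell^{q/p}}.
\]
Then
\[
\|c\|^p=\Phi(b^p),\qquad\|c\|_{(1)}=\Phi(b),\qquad\sup_Qb_Q\le\Phi(b).
\]
If $\|c\|\le1$, then $b\le b^p\le1$. This proves the first assertion.

Now let $c$ be finitely supported with $\Phi(b)\le1$. We round $b$ to sequences with values in $\{0,1\}$ by systematic sampling, a device from statistics \cite{Ma}. For each $j$, list the cubes of level $j$ in the support of $b$ as $Q_1,Q_2,\dots$, in such a way that those lying in any given dyadic cube are consecutive. This is possible because dyadic cubes are nested or disjoint. Put $t_0:=0$, $t_i:=b_{Q_1}+\dots+b_{Q_i}$ and
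\[
\xi_{Q_i}(u):=\lfloor t_i+u\rfloor-\lfloor t_{i-1}+u\rfloor,\qquad u\in[0,1),
\]
and let $\xi_Q(u):=0$ off the support of $b$. Since $b_Q\le1$, we have $\xi_Q(u)\in\{0,1\}$. Since $\int_0^1\lfloor t+u\rfloor\,du=t$, we have $\int_0^1\xi_Q(u)\,du=b_Q$. Sums over consecutive cubes telescope, so
\[
\sum_{Q\in\cq_j,\,Q\subset P}\xi_Q(u)\le1+\sum_{Q\in\cq_j,\,Q\subset P}b_Q.
\]
Because $\alpha>0$, it follows that
\[
\Phi(\xi(u)^p)=\Phi(\xi(u))\ls\big\|\{2^{-i\alpha}\}_{i\ge0}\big\|_{\ell^{q/p}}+\Phi(b)\ls1.
\]
Thus the sequences $c'(u):=\{(\operatorname{sgn}c_Q)\,\ell(Q)^\gamma\xi_Q(u)\}_Q$ satisfy $\|c'(u)\|\le C$. There are only finitely many different ones, and $c=\int_0^1c'(u)\,du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduce}]
The embedding follows from Lemma \ref{round} and Proposition \ref{wav}. Extend $\varrho$ by continuity to the closure of $C_c^\infty(\rn)$ in $X$, in which $\cw$ is dense. By convexity, Lemma \ref{round}, applied to each index $e$ separately, gives $\varrho(f)\ls\|c(f)\|_{(1)}$ for $f\in\cw$. Density and the embedding extend this estimate to $C_c^\infty(\rn)$.
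\end{proof}

\section{Proofs of Theorems \ref{functional} and \ref{mult} and of Corollary \ref{corF}}\label{schar}

Throughout this section $\Omega$ is $d$-regular, $\Gamma=\partial\Omega$ and $\delta=n-d$.

\subsection{Cubes and atoms at the boundary}\label{bdry}

Let $\cn$ be the family of all $Q\in\cq^*$ with $\wh Q\cap\Gamma\ne\emptyset$. If $Q\notin\cn$, then $\one_\Omega$ is constant on $\wh Q$. If $Q\in\cn$, a fixed dilate of $Q$ has $\mu$-measure $\gs\ell(Q)^d$. These dilates have bounded overlap on each level, so (R1) gives
\begin{equation}\label{count}
\#\{Q\in\cn\cap\cq_j:\ Q\subset P\}\ls2^{(j-j_P)d},\qquad P\in\cq,\ j\ge\max\{j_P,0\}.
\end{equation}
For $c$ supported on $\cn$ this implies $[c]_{j,P}\ls2^{-(j-j_P)(n\tau-d/p)}\|c\|_*$. Hence, for such $c$,
\begin{equation}\label{high}
\|c\|\asymp\|c\|_*\qquad\text{if }n\tau>d/p,\text{ or if }n\tau=d/p\text{ and }q=\infty.
\end{equation}

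Fix $Q_0\in\cq_0$ with $\mu(Q_0)>0$. Let $\cg_j$ consist of the cubes of level $j$ in $Q_0$ that meet $\Gamma$, and let $\cg:=\bigcup_{j\ge0}\cg_j\subset\cn$. Call $R\in\cg_k$ \emph{heavy} if $\mu(R)\ge\varepsilon2^{-kd}$. By \eqref{count}, we can fix $\varepsilon>0$ such that, on each level, the heavy cubes carry at least half of $\mu(Q_0)$. Recall that $\mu(Q)\ls\ell(Q)^d$. It follows that $\cg_k$ has $\asymp2^{kd}$ elements, that $\asymp2^{kd}$ of them are heavy, and that each heavy $R\in\cg_k$ contains $\gs2^{(j-k)d}$ cubes of $\cg_j$ for every $j\ge k$.

Suppose that, for each $j$, a sequence $c$ equals $\lambda_j\ge0$ on $\cg_j$, or on the heavy cubes of $\cg_j$, and vanishes elsewhere. For $P\subset Q_0$, \eqref{count} gives
\[
[c]_{j,P}\ls2^{j_P(n\tau-d/p)}2^{j(s-\delta/p)}\lambda_j,
\]
with equivalence for $P=Q_0$. Larger cubes contribute no more than $Q_0$. Therefore
\begin{equation}\label{flat}
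\|c\|\asymp\big\|\{2^{j(s-\delta/p)}\lambda_j\}_j\big\|_{\ell^q}\qquad\text{if }n\tau\le d/p.
\end{equation}

We next construct atoms which are nonnegative on $\Omega$. Correcting moments outside a domain is a familiar technique for exterior thick domains; see \cite{t08}. Let $Q\in\cg$. By (R2), $|\Omega\cap3Q|\gs|Q|$, and $3Q\setminus\Omega$ contains a ball of radius $\asymp\ell(Q)$. Take a standard nonnegative cut-off function which equals $1$ on $3Q$ and is supported in $5Q$, and correct it on this ball. By scaling, the resulting functions $\theta_Q$, $Q\in\cg$, form a family of atoms. They satisfy
\begin{equation}\label{positive}
\one_\Omega\,\theta_Q\ge\one_{\Omega\cap3Q}.
\end{equation}

\subsection{Proof of Theorem \ref{functional}}

Consider the inequality
\begin{equation}\label{key}
\sum_{Q\in\mathcal F}|Q|\,|c_Q|\ls\|c\|\qquad\text{for all finitely supported }c.
\end{equation}
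We have $|\langle\psi^e_Q,\one_\Omega\rangle|\ls|Q|$. For $Q\notin\cn$ this pairing vanishes, apart from finitely many terms with $e=0$. By monotone convergence and Lemma \ref{extend}, \eqref{key} with $\mathcal F=\cn$ is sufficient for the boundedness of the functional. Testing with $f=\sum_{Q\in\cg}|c_Q|\theta_Q$ and using \eqref{positive} and Lemma \ref{atoms}, we see that \eqref{key} with $\mathcal F=\cg$ is necessary. We show that both versions of \eqref{key} are equivalent to the stated conditions.

{\bf Step 1)} Let $n\tau>d/p$. Since $\Omega$ is bounded, the cubes of $\cn$ lie in finitely many cubes $P\in\cq_0$. By \eqref{count}, the left-hand side of \eqref{key} is $\ls\|c\|_*\sum_{j\ge0}2^{-j(\gamma+\delta)}$, so $\gamma>-\delta$ is sufficient. Conversely, take $c:=2^{-j\gamma}$ on $\cg_j$ for $0\le j<L$. Then $\|c\|\asymp1$ by \eqref{high}, while the left-hand side is $\asymp\sum_{j<L}2^{-j(\gamma+\delta)}$. So $\gamma>-\delta$ is necessary.

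{\bf Step 2)} Let $n\tau\le d/p$, and let $p\ge1$ or $\tau=0$. For $P\in\cq_0$, H\"older's inequality and \eqref{count} if $p\ge1$, or $\ell^p\subset\ell^1$ if $p<1$, give
\[
\sum_{Q\in\cn\cap\cq_j,\,Q\subset P}|Q|\,|c_Q|\ls2^{-j(s-s_0)}[c]_{j,P}.
\]
Hence \eqref{key} holds if $\sum_j2^{-j(s-s_0)}|x_j|\ls\|x\|_{\ell^q}$ for all $x$. The converse follows by testing with the sequences in \eqref{flat} if $p\ge1$, and with sequences supported on one cube of each $\cg_j$ if $p<1$ and $\tau=0$. The inequality for $x$ holds exactly when $s>s_0$, or $s=s_0$ and $q\le1$.

{\bf Step 3)} Let $p<1$ and $0<n\tau\le d/p$. The left-hand side of \eqref{key} is a seminorm. By Lemma \ref{round}, \eqref{key} is equivalent to the same inequality with $\|c\|_{(1)}$ on the right. The parameters $(s_1,p\tau,1,q/p)$ fall under Step 2), since $np\tau\le d$, and their threshold is $0$. Thus \eqref{key} holds exactly when $s_1>0$, or $s_1=0$ and $q/p\le1$. As $s_1=s-s_0$, these are the conditions (ii) and (iii).

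{\bf Step 4)} A function $h\in H$ is a linear combination of characteristic functions of cubes, so the conditions with $d=n-1$ are sufficient for $h$. Near each vertex of its support, $h$ is a nonzero multiple of the characteristic function of an orthant. Hence, near every point, $\cx$ agrees almost everywhere with a multiple of a translate of $h$. A partition of unity gives a finite representation $\cx=\sum_iu_i\,h(\cdot-y_i)$ with $u_i\in C_c^\infty(\rn)$. Translations are bounded on $X$, and so is multiplication by $u_i$ (see \cite[Theorem 6.1]{ysy}). Thus the boundedness of $\langle\cdot,h\rangle$ implies that of $\langle\cdot,\cx\rangle$. \qed

\subsection{Proof of Theorem \ref{mult}}

{\bf Step 1)} Sufficiency. Consider the matrix entries $|R|^{-1}\int_\Omega\psi^e_Q\psi^{e'}_R$. If $Q\notin\cn$ or $R\notin\cn$, orthogonality shows that the entry vanishes off the diagonal and equals $0$ or $1$ on it. The other entries are $O(\min\{1,|Q|/|R|\})$ and vanish unless $\wh Q\cap\wh R\ne\emptyset$. So the matrix is dominated by a multiple of $I+\sum_m(U_m+D_m)$, where
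\[
Q\prec R\quad\Longleftrightarrow\quad Q,R\in\cn,\quad\ell(Q)\le\ell(R),\quad\wh Q\cap\wh R\ne\emptyset.
\]
By \eqref{count}, this relation has dimension $d$. In case (i) we have $\gamma\le s-\delta/p<0$, and the series converges by \eqref{full}. In case (ii) it converges by \eqref{star} and \eqref{high}, because $U_mc$ and $D_mc$ are supported on $\cn$. Lemma \ref{extend} completes this step.

{\bf Step 2)} Necessity. Assume that $\|\one_\Omega f\|_X\ls\|f\|_X$ on $C_c^\infty(\rn)$. For a finitely supported sequence $c\ge0$ on $\cg$, define
\[
(Tc)_R:=\sum_{Q\supsetneq R}c_Q+\sum_{Q\subset R}\frac{|Q|}{|R|}\,c_Q,\qquad R\in\cg.
\]
By \eqref{positive}, $\int_\Omega\theta_Q\theta_R$ is always nonnegative, and it is $\gs\min\{|Q|,|R|\}$ if $Q$ and $R$ are nested. For $f:=\sum c_Q\theta_Q$ we therefore have $(Tc)_R\ls|R|^{-1}\langle\one_\Omega f,\theta_R\rangle$. Lemma \ref{atoms} gives
\begin{equation}\label{Tc}
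\|Tc\|\ls\|c\|.
\end{equation}
Below $L\in\nn$ is arbitrary, and the entries of $c$ which are not specified are zero.

{\bf Substep 2.1)} In case (ii), take $c:=2^{-j\gamma}$ on $\cg_j$ for $0\le j<L$. Then $\|c\|\asymp1$ by \eqref{high}. Evaluating $Tc$ at $Q_0$ and at a cube of $\cg_L$, we get
\[
\sum_{j=0}^{L-1}2^{-j(\gamma+\delta)}+\sum_{j=0}^{L-1}2^{(L-j)\gamma}\ls\|Tc\|_*\ls1.
\]
Hence $-\delta<\gamma<0$. In the remaining substeps we are in case (i).

{\bf Substep 2.2)} Suppose that $a:=s-\delta/p\ge0$. Take $c:=1$ on $\cg_j$ for $0\le j<L$. Then $Tc=L$ on $\cg_j$ for $L\le j<2L$. By \eqref{flat},
\begin{equation}\label{contra}
\|c\|\ls L^{1/q}2^{La}\qquad\text{and}\qquad\|Tc\|\gs L\cdot L^{1/q}2^{La},
\end{equation}
which contradicts \eqref{Tc}.

{\bf Substep 2.3)} Suppose that $a:=s-\delta(1/p-1)\le0$. Take $c:=2^{j\delta}$ on $\cg_j$ for $L\le j<2L$. Then $Tc\gs L2^{k\delta}$ on the heavy cubes of each level $k<L$. Now \eqref{flat} gives \eqref{contra} again.

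{\bf Substep 2.4)} It remains to exclude the case where $p<1$ and $a:=s-\sigma_p\le0$. Let $\nu\in\nn$ and $\mathcal M:=\{2Li:\ \nu\le i<2\nu\}$. For each $M\in\mathcal M$ and each $R\in\cg_M$, choose a point of $R\cap\Gamma$, and let $R^{(m)}\in\cg_{M+m}$ be the cube containing it. Put
\[
c_{R^{(m)}}:=2^{-M(s-\delta/p)+mn},\qquad L\le m<2L.
\]
Then $(Tc)_{R^{(k)}}\ge L\,2^{-M(s-\delta/p)+kn}$ for $0\le k<L$. As $\#\cg_M\asymp2^{Md}$, this gives $[Tc]_{M+k,Q_0}\gs L2^{ka}\ge L2^{La}$. The $\nu L$ levels $M+k$ are distinct, so
\[
\|Tc\|\gs L\,(\nu L)^{1/q}2^{La}.
\]

To estimate $\|c\|$ it suffices to consider $P\subset Q_0$. If $j_P\le M$, then \eqref{count} gives
\[
[c]_{M+m,P}\ls2^{j_P(n\tau-d/p)}2^{ma}\le2^{La}.
\]
There is at most one $M\in\mathcal M$ with $M<j_P<M+2L$. For this $M$, the cube $P$ contains at most one of the cubes $R^{(m)}$ for each $m$, so
\[
[c]_{M+m,P}\le2^{j_Pn\tau-Md/p}2^{ma}\le2^{2Ln\tau}2^{\nu(n\tau-d/p)}2^{La}.
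\]
Smaller values of $M$ do not contribute. Consequently
\[
\|c\|\ls L^{1/q}2^{La}\big[\nu^{1/q}+2^{2Ln\tau}2^{\nu(n\tau-d/p)}\big],
\]
and \eqref{Tc} implies
\[
L\ls1+2^{2Ln\tau}\,\nu^{-1/q}\,2^{\nu(n\tau-d/p)}.
\]
Under the hypothesis of (i), the last term tends to $0$ as $\nu\to\infty$. Thus $L\ls1$ for all $L$, a contradiction. \qed

\subsection{Proof of Corollary \ref{corF}}

For $Q\in\cn$, let $G_Q$ be the part of $Q$ which is not covered by cubes of $\cn$ of level at least $j_Q+m$. By \eqref{count}, we can fix $m$ so that $|G_Q|\ge|Q|/2$ for all such $Q$. Each point lies in at most $m$ of the sets $G_Q$. By \cite[Proposition 2.7]{FJ}, replacing each cube by a subset of proportional measure changes a discrete Triebel--Lizorkin quasi-norm only by a bounded factor. Apply this to the subcubes of each $P$. It shows that the sequence quasi-norms of $\ft$ and $B^{s,\tau}_{p,p}(\rn)$ are equivalent for sequences supported on $\cn$.

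The matrix of multiplication by $\one_\Omega$ consists of a block indexed by $\cn$ and a diagonal block with entries $0$ and $1$. The functional involves only coefficients in $\cn$ and finitely many others. Hence the absolute bounds proved above for $B^{s,\tau}_{p,p}(\rn)$ carry over to $\ft$, for which Lemma \ref{extend} holds with the same proof. Conversely, boundedness on $\ft$ gives, by the same decomposition, the estimate in $B^{s,\tau}_{p,p}(\rn)$ for all $f\in\cw$. Applying it to $\Pi_Mf$ and letting $M\to\infty$, we obtain it for $f\in C_c^\infty(\rn)$. This is all that the necessity proofs used. \qed

\section{Proof of Theorem \ref{sums}}\label{ssum}

Since $S_N=E_{N+1}$ and $\Lambda_{N+1}\asymp\Lambda_N$, we may work with $E_N$, $N\in\nn$. The comparison of $E_N$ with a smooth projection, and the examples for $\tau=0$, follow ideas of Garrig\'os, Seeger and Ullrich \cite{GSU}.

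\subsection{Sufficient conditions and upper bounds}

Assume \eqref{member} and one of (a), (b), (c). We use two relations on the pairs with $\ell(Q)\le\ell(R)$. The relation $\wh Q\cap\partial R\ne\emptyset$ has dimension $n-1$; we denote its operators by $U_m,D_m$. The relation $\wh Q\cap\wh R\ne\emptyset$ has dimension $n$; we denote its operators by $U'_m,D'_m$.

{\bf Step 1)} Let $f\in\cw$, $c:=c(f)$, $f_0:=\Pi_Nf$, $f_1:=f-f_0$ and
\[
g:=E_Nf-f_0=E_Nf_1+(E_N-I)f_0.
\]
Define a sequence $a$, supported on $\cq_N$, by
\[
a_R:=\sum_{m\ge0}\big(U_mc+2^{-m}D'_mc\big)_R,\qquad R\in\cq_N.
\]
We claim that
\begin{equation}\label{factor}
|c(g)|\ls\sum_{m\ge1}D_ma+\sum_{m=0}^N2^{-m}U'_ma.
\end{equation}
If $j_Q>N$ and $R\in\cq_N$, then $\int_R\psi^e_Q=0$ unless $\wh Q$ meets $\partial R$. Together with the mean value theorem for $f_0$, this gives
\begin{equation}\label{point}
|E_Nf_1|+|(E_N-I)f_0|\ls a_R\qquad\text{on }R.
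\end{equation}

Let $S\in\cq_{N+m}$ with $m\ge1$. Then $\langle g,\psi^e_S\rangle=\langle E_Nf,\psi^e_S\rangle$, and this vanishes if $\wh S$ lies in one cube of $\cq_N$. Otherwise, $\wh S$ meets the boundary of every $R\in\cq_N$ that it meets, and \eqref{point} gives $|c(g)_S|\ls(D_ma)_S$.

Let $S\in\cq_{N-m}$ with $0\le m\le N$, and put $w:=(E_N-I)\psi^e_S$. Then $|w|\ls2^{-m}$, $E_Nw=0$, and $w$ vanishes outside the cubes $R\in\cq_N$ that meet $\wh S$. By orthogonality,
\[
\langle g,\psi^e_S\rangle=\langle f,w\rangle=\langle(I-E_N)f_0,w\rangle+\langle f_1,w\rangle.
\]
For $j_Q>N$, the pairing $\langle\psi^{e'}_Q,w\rangle$ is $O(2^{-m}|Q|)$. It equals $\langle\psi^{e'}_Q,E_N\psi^e_S\rangle$, so it vanishes unless $\wh Q$ meets the boundary of one of these cubes $R$. Using also \eqref{point}, we obtain
\[
|\langle g,\psi^e_S\rangle|\ls2^{-m}\sum_{R\cap\wh S\ne\emptyset}|R|\,a_R\le|S|\,2^{-m}(U'_ma)_S.
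\]
This proves \eqref{factor}.

Applied to single wavelets, \eqref{factor} bounds the absolute values of the matrix entries of $E_N-\Pi_N$. The matrix of $\Pi_N$ is diagonal with entries $0$ and $1$. By Lemma \ref{extend}, it remains to show that the right-hand side of \eqref{factor} has quasi-norm $\ls\Lambda_N\|c\|$ for every $c$.

{\bf Step 2)} We estimate $a$. In cases (a) and (c), let $r:=\min\{p,1\}$ and let $P\in\cq$ with $i:=N-j_P\ge0$. Lemma \ref{shift} gives
\begin{align*}
[a]_{N,P}^r&\ls\sum_{m\ge0}\big(2^{m(\sigma_{p,1}-s)}[c]^+_{N+m,P}\big)^r
+\sum_{m=0}^{\min\{i,N\}}\big(2^{m(s-1)}[c]^+_{N-m,P}\big)^r\\
&\quad+\sum_{i<m\le N}\big(2^{(m-i)(\gamma-1)+i(s-1)}\|c\|_*\big)^r.
\end{align*}
The first sum is $\ls\|c\|^r$, since either $s>\sigma_{p,1}$, or $s=\sigma_{p,1}$ and $q\le r$. The third is $\ls(2^{N(s-1)_+}\|c\|)^r$, since $\gamma\le0$. The second has the same bound if $s\ne1$. If $s=1$, then \eqref{member} forces $p\le1$, so $r=p$, and H\"older's inequality bounds the second sum by a multiple of $((N+1)^{(1/p-1/q)_+}\|c\|)^r$. Thus $\|a\|\ls\Lambda_N\|c\|$ in case (a), and $\|a\|\ls\|c\|$ in case (c).

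If $\tau\ge1/p$, then $\|\cdot\|=\|\cdot\|_*$ for sequences supported on a single level. In case (b) we have $-1<\gamma\le0$, so \eqref{star} gives $\|a\|=\|a\|_*\ls\|c\|_*\le\|c\|$.

{\bf Step 3)} The sequence $D_ma$ is supported on the level $j=N+m$. By \eqref{D1}, \eqref{D2} and $\gamma\le0$,
\[
[D_ma]_{j,P}\ls2^{(j-\max\{N,j_P\})(s-1/p)}\|a\|,\qquad j\ge j_P.
\]
Hence \eqref{member} implies $\|\sum_mD_ma\|\ls\|a\|$.

The sequence $2^{-m}U'_ma$ is supported on the level $N-m$. In case (a), its quasi-norm is $\ls2^{m(\sigma_p-1-s)}\|a\|$ by \eqref{full}. This decays geometrically, because $p<\infty$ and so $s\ge\sigma_{p,1}>\sigma_p-1$. In cases (b) and (c), its quasi-norm is $\ls2^{-m(1+\gamma)}\|a\|$ by \eqref{star}. This decays geometrically in case (b). In case (c), the $N+1$ distinct levels together contribute $\ls(N+1)^{1/q}\|a\|$. Combined with Step 2), these estimates prove the upper bounds in \eqref{order}.

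\subsection{Necessary conditions and lower bounds}

Assume that $E_N$ is bounded on $X$.

{\bf Step 1)} Choose $u\in C_c^\infty(\rn)$ with $E_Nu=\cx$. Then $\cx\in X$, so \eqref{member} holds, and $E_N\cx=\cx$ gives $\|E_N\|\ge1$. The identity $\langle f,\cx\rangle=\langle E_Nf,u\rangle$ shows that the conditions of Theorem \ref{functional} hold with $d=n-1$. If $\tau\ge1/p$, then either $n\tau>(n-1)/p$, or $p=\infty$ and $\tau=0$. So in this case those conditions amount to (b) or (c).

{\bf Step 2)} Let $\tau<1/p$. We claim that, with a constant independent of $N$,
\begin{equation}\label{transfer}
\|E_Nf\|_{\bs}\ls\|E_N\|\,\|f\|_{\bs},\qquad f\in C_c^\infty(\rn).
\end{equation}
Let $\|\cdot\|_{(0)}$ be the sequence quasi-norm for $\tau=0$, and let $f\ne0$. After an integer translation, $c(f)$ and $c(E_Nf)$ are supported on subcubes of $[0,2^k)^n$ for some $k\in\nn$. For $M\in\nn$ put
\[
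F:=\sum_{z\in\{0,\dots,2^M-1\}^n}f(\cdot-2^kz),\qquad A_M:=2^{-kn\tau}2^{Mn(1/p-\tau)}.
\]
The cube $P=[0,2^{k+M})^n$ shows that $\|c(E_NF)\|\ge A_M\|c(E_Nf)\|_{(0)}$. A dyadic cube of side length at most $2^k$ contains coefficients of at most one translate of $f$. One of side length $2^{k+m}$ contains those of at most $2^{n\min\{m,M\}}$ translates. Since $A_M$ increases with $M$, it follows that
\[
\|c(F)\|\le\max\big\{\|c(f)\|,\ A_M\|c(f)\|_{(0)}\big\}.
\]
As $A_M\to\infty$, we obtain \eqref{transfer}.

{\bf Step 3)} Take a test function with integral $1$ supported in $(0,1)^n$, and correct it on a ball in $(-1,0)\times(0,1)^{n-1}$. Call the result $\vartheta$. Then the functions $\vartheta_{Q_{j,k}}:=\vartheta(2^j\cdot-k)$ form a family of atoms. For $R\in\cq_N$ let $R^-:=R-(2^{-N},0,\dots,0)$. We have
\begin{equation}\label{jump}
E_N\vartheta_R=\one_R-\one_{R^-}.
\end{equation}

Let again $\tau<1/p$. From \eqref{jump}, Lemma \ref{atoms} with $\tau=0$ and \eqref{transfer} we get, for $f\in C_c^\infty(\rn)$,
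\begin{equation}\label{test}
2^{N(s-n/p)}\Big(\sum_{R\in\cq_N}|\av_Rf-\av_{R^-}f|^p\Big)^{1/p}\ls\|E_N\|\,\|f\|_{\bs}.
\end{equation}
Let $I_j\in\cq_j$ be the cube with lower corner $(10j,0,\dots,0)$.

{\bf Substep 3.1)} By \eqref{transfer} and the identity in Step 1), $\langle\cdot,\cx\rangle$ is continuous on $C_c^\infty(\rn)$ for the quasi-norm of $\bs$. The necessity part of Theorem \ref{functional} gives $s>\sigma_{p,1}$, or $s=\sigma_{p,1}$ and $q\le1$. To obtain (a), it remains to show that $q\le p$ when $p<1$ and $s=\sigma_p$. Take
\[
f:=\sum_{j=N+1}^{N+L}2^{jn}\vartheta_{I_j}.
\]
Then $\|f\|_{\bs}\ls L^{1/q}$ by Lemma \ref{atoms}. For each of the $L$ cubes $R\in\cq_N$ containing one of these $I_j$, we have $\av_Rf=-\av_{R^-}f=2^{Nn}$. So \eqref{test} gives $L^{1/p}\ls\|E_N\|L^{1/q}$ for all $L$, and hence $q\le p$.

{\bf Substep 3.2)} Choose a test function supported in $5Q_{0,0}$ and equal to $x_1$ on $3Q_{0,0}$, and correct it on a ball in $5Q_{0,0}\setminus3Q_{0,0}$. Call the result $\omega$, and put $\omega_{Q_{j,k}}:=\omega(2^j\cdot-k)$. For $\lambda_0,\dots,\lambda_N\ge0$ let
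\[
f:=\sum_{j=0}^N\lambda_j2^{-j(s-n/p)}\omega_{I_j}.
\]
Then $\|f\|_{\bs}\ls\|\lambda\|_{\ell^q}$. For each of the $2^{(N-j)n}$ cubes $R\in\cq_N$ in $I_j$, the difference of the averages in \eqref{test} equals $\lambda_j2^{-j(s-n/p)}2^{j-N}$. Hence
\[
\big\|\{2^{(N-j)(s-1)}\lambda_j\}_{j=0}^N\big\|_{\ell^p}\ls\|E_N\|\,\|\lambda\|_{\ell^q}.
\]
The choice $\lambda=(1,0,\dots,0)$ gives $\|E_N\|\gs2^{N(s-1)}$. For $s=1$, the choice $\lambda=(1,\dots,1)$ gives $\|E_N\|\gs(N+1)^{1/p-1/q}$. Together with $\|E_N\|\ge1$, this proves the lower bounds in cases (a) and (b).

{\bf Step 4)} In case (c), let $f:=2^N\sum_R\vartheta_R$, where $R$ runs through the cubes of $\cq_N$ in $[0,1)^n$. Then $\|f\|_X\ls1$. By \eqref{jump}, the sum for $E_Nf$ telescopes:
\[
E_Nf(x)=2^N\big[\one_{[1-2^{-N},1)}(x_1)-\one_{[-2^{-N},0)}(x_1)\big]\,\one_{[0,1)^{n-1}}(x_2,\dots,x_n).
\]
Let $\theta_Q$ be the atoms of Section \ref{bdry} for $\Omega=\{x_1<0\}$ and $Q_0=[0,1)^n$. For $Q=Q_{k,0}$ with $3\le k\le N$, the support of $\theta_Q$ lies in $\{x_1<1/2\}$. Thus \eqref{positive} yields $|Q|^{-1}|\langle E_Nf,\theta_Q\rangle|\ge2^k$. By Lemma \ref{atoms}, $\|E_Nf\|_X\gs(N-2)^{1/q}$ for $N\ge3$. This gives the last lower bound in \eqref{order}, and Theorem \ref{sums} is proved. \qed

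\end{document}
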